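# Root-$n$ inference for the optimal value when the optimal rule is learned too slowly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luedtke and van der Laan (2016) gave a root-$n$ confidence interval for the mean outcome under a possibly non-unique optimal treatment rule. It requires estimated rules with regret $o(n^{-1/2})$. When the treatment effect has a positive density near zero, the known guarantees for this ask for an $L^2$ error of $o(n^{-3/8})$ in the blip function, and they approach $n^{-1/2}$ as small effects become more common. We remove the regret condition. If the distribution of small effects has an asymptotic expansion, with unknown exponents, then an $L^2$ error of $n^{-1/4-\eta}$ for some $\eta>0$ yields an asymptotically linear estimator, also at exceptional laws. We find the optimal rate exponent for black-box learners at every margin exponent, every order of expansion and every $L^q$ norm with $q\ge2$. In the newly covered range, no black-box method can learn a rule that satisfies the regret condition. Finally, we construct a single root-$n$ interval that is valid under either the earlier conditions or the new ones.

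## 1. Introduction

An individualized treatment rule assigns treatment according to a patient's covariates. Its value is the mean outcome that would result if the whole population followed it, and the optimal value is the largest value of any rule. With two treatments, an optimal rule follows the sign of the blip function $\tau_0$, the conditional average treatment effect. A law is called exceptional if $\tau_0$ vanishes with positive probability [Robins (2004)]. Regular estimators of the optimal value typically do not exist at such laws [Hirano and Porter (2012)].

Luedtke and van der Laan (2016), henceforth LvdL, nonetheless obtained a root-$n$ confidence interval (CI) from an online one-step estimator. The demanding hypothesis of their Theorem 2 is condition (C5): the estimated rules must have regret $o(n^{-1/2})$. They verify it under the margin condition $\Pr(0<|\tau_0|\le t)=O(t^\beta)$. For $\beta=1$ this calls for an $L^2$ error of $o(n^{-3/8})$ in $\tau_0$. For their simulation laws C-NE and C-E it calls for $o(n^{-7/16})$. Both rates are much faster than the $n^{-1/4}$ that suffices for smooth functionals.

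Later work reduced the variance and the computing cost. Shi, Lu and Song (2020) used subagging, and Whitehouse et al. (2025) used a debiased softmax. Both need the same $L^2$ exponent as LvdL. Xu and Guo (2025) found the best weighting of tied treatments and used the analogous $L^3$ exponent. Chen, Chen and Gao (2025) need a uniform error of $o(n^{-1/4})$ and a regular decision boundary, which excludes exceptional laws. Each of these conditions already makes the regret of the plug-in rule $o(n^{-1/2})$. Park (2024) drops the margin condition and obtains intervals that shrink more slowly than $n^{-1/2}$.

In this work we obtain root-$n$ inference when no such rule is available. We estimate several smoothed values and extrapolate to zero smoothing, with weights chosen by a linear program. The margin condition bounds the probability of a small effect. What limits our estimator is only the remainder of that probability after finitely many unknown powers have been subtracted. When the expansion continues to all orders, the $L^2$ rate $n^{-1/4-\eta}$ suffices for every $\beta>0$.

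Lower bounds at fixed laws show that our exponents are optimal for black-box learners. In particular, the rate $o(n^{-1/4})$ is not sufficient, and the expansion cannot be dispensed with.

Several ingredients are borrowed. Cancelling bias across bandwidths is Richardson extrapolation, or the generalized jackknife [Schucany, Gray and Owen (1971)], and Shanks (1955) treated unknown exponents. Our linear program adapts the filtering idea of Nemirovski (2000) and Juditsky and Nemirovski (2009). Bibaut and van der Laan (2017) study smoothing biases of unknown order, and Levy and van der Laan (2018) smooth the distribution of the blip function. The black-box formulation of optimality follows Balakrishnan, Kennedy and Wasserman (2023).

### Organization of article

Section 2 formulates the problem, and Section 3 motivates the approach. Section 4 gives the estimator and the main theorem. Section 5 shows that the rates are necessary. Section 6 combines our interval with that of LvdL. Section 7 discusses the conditions, and Section 8 concludes. Proofs are in the Appendix.

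## 2. Problem formulation

We observe $n$ i.i.d. copies of $O=(W,A,Y)\sim P_0$, with covariates $W$, treatment $A\in\{0,1\}$ and outcome $Y$. Let $g_0(a|W)=\Pr(A=a|W)$, $\bar Q_0(a,W)=E[Y|A=a,W]$ and $\tau_0=\bar Q_0(1,\cdot)-\bar Q_0(0,\cdot)$. The optimal value, and the regret of a rule $\pi$ with values in $[0,1]$, are
$$\Psi(P_0)=E[\bar Q_0(0,W)+\tau_0(W)_+],\qquad \operatorname{Reg}(\pi)=E[(\tau_0)_+-\pi\tau_0].$$
Given working functions $\bar Q$ and $g$, put
$$Z_a=\bar Q(a,W)+\frac{I(A=a)}{g(a|W)}\{Y-\bar Q(a,W)\},\qquad \tilde D(\pi,\bar Q,g)=Z_0+\pi(W)(Z_1-Z_0).$$
We write $Pf=\int f\,dP$. The norm $\|\cdot\|_q$ is taken under the law of $W$, and is maximized over $a$ for functions of $(a,W)$.

Fix a function $\omega(W)\in[0,1]$ to break ties; the default is $\omega=1/2$. Then
$$\pi_0=I(\tau_0>0)+\omega I(\tau_0=0)$$
is an optimal rule. Small nonzero effects are described by
$$F(t)=\Pr(0<|\tau_0|\le t),\qquad F_\omega(t)=E[(1-\omega)I(0<\tau_0\le t)+\omega I(-t\le\tau_0<0)].$$
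We have $F_\omega\le F$, and $F_\omega=F/2$ under the default.

**Definition.** Let $0<\beta\le\gamma<\infty$. We write $P_0\in\mathcal M(\beta,\gamma)$ if, as $t\downarrow0$,
$$F(t)=O(t^\beta)\quad\text{and}\quad F_\omega(t)=\sum_{l=1}^L t^{\beta_l}p_l(\log t)+O(t^\gamma)\tag{1}$$
for some $L\ge0$, reals $\beta_l>0$ and polynomials $p_l$. We put $K_0=\sum_l(1+\deg p_l)$ and $\mathcal M(\beta,\infty)=\bigcap_{\gamma}\mathcal M(\beta,\gamma)$.

None of $L$, $\beta_l$ and $p_l$ is assumed known, and $\Pr(\tau_0=0)$ is unrestricted. Taking $L=0$ shows that $\mathcal M(\beta,\beta)$ is exactly the margin class of LvdL.

For $q\in[2,\infty]$, define
$$\kappa=\beta\Big(1-\frac2q\Big),\qquad r(x)=\frac14+\frac{1-\kappa}{4(1+x)},\qquad \rho=\min\{r(\beta),r(\gamma)\},\tag{2}$$
with $r(\infty)=1/4$. We will show that $\rho$ is the critical exponent for the $L^q$ error in $\tau_0$.

## 3. Inference without a fast rule

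### 3.1. The challenge

The online estimator averages $\tilde D(d_j,\bar Q_j,g_j)(O_j)$ over $\ell_n<j\le n$, with weights proportional to $\tilde\sigma_j^{-1}$. The rule $d_j$, the fits $\bar Q_j,g_j$ and the standard deviation estimate $\tilde\sigma_j$ use only $O_1,\dots,O_{j-1}$. Let $\Gamma_n$ be the average of the $\tilde\sigma_j^{-1}$. Theorem 2 of LvdL states that the error of this estimator, multiplied by $\Gamma_n\sqrt{n-\ell_n}$, converges in distribution to $N(0,1)$ under five conditions:

- (C1) $n-\ell_n\to\infty$.
- (C2) The standardized summands satisfy a conditional Lindeberg condition.
- (C3) Their average conditional variance tends to one in probability.
- (C4) The average of $\tilde\sigma_j^{-1}P_0\{\tilde D(d_j,\bar Q_j,g_j)-\tilde D(d_j,\bar Q_0,g_0)\}$ is $o_P(n^{-1/2})$.
- (C5) The average of $\tilde\sigma_j^{-1}\operatorname{Reg}(d_j)$ is $o_P(n^{-1/2})$.

Under the margin condition, the rule $I(\hat\tau>0)$ has regret of order at most $\|\hat\tau-\tau_0\|_q^{1/\{2r(\beta)\}}$ [Audibert and Tsybakov (2007); LvdL, Theorem 8]. The existing root-$n$ results therefore ask for an error of $o(n^{-r(\beta)})$.

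### 3.2. A thought experiment

This subsection is informal. Suppose that we smooth $t\mapsto t_+$ at bandwidth $h$ and estimate the smoothed value by a one-step estimator. An $L^2$ error $\delta$ in the blip function costs about $\delta^2/h$. If $F(t)\approx t$, the smoothing costs about $h^2$. Making both terms $o(n^{-1/2})$ requires $\delta=o(n^{-3/8})$.

Under (1), the smoothing bias is a sum of powers of $h$, up to logarithms and a remainder of order $h^{1+\gamma}$. If we knew the powers, a fixed combination of a few bandwidths would cancel them, and $h$ could be much larger. We can recognize such a combination without knowing the powers, because its output barely changes when all the bandwidths are halved. Our estimator searches for this property.

## 4. Estimation of and inference for the optimal value

### 4.1. Estimator of the optimal value

Let $\varphi(t)$ equal $0$ for $t\le1/2$, $(2t-1)^2(4-3t)$ on $[1/2,1]$, and $t$ for $t\ge1$. Its derivative is bounded and Lipschitz. Suppressing the dependence on $W$, set
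$$s_h(t)=\omega t+(1-\omega)h\varphi(t/h)+\omega h\varphi(-t/h).$$
Then
$$s_h(t)=\omega t\ \text{ for }|t|\le h/2,\qquad s_h(t)=t_+\ \text{ for }|t|\ge h.\tag{3}$$

Split the sample into a fixed number $V\ge2$ of folds of nearly equal size. Let $\bar Q_{n,v}$, $g_{n,v}$ and $\tau_{n,v}$ be arbitrary estimates fitted without fold $v$. For an observation in fold $v$, form $Z_0$ and $Z_1$ from these fits and put
$$M_h=Z_0+s_h(\tau_{n,v})+s_h'(\tau_{n,v})(Z_1-Z_0-\tau_{n,v}).$$

Choose a bandwidth $h=h_n\le1$ and an integer $K=K_n\ge0$. For $j=0,\dots,2K$, let $y_j$ be the sample mean of $M_{2^{-j}h}$. Define
$$\mathcal C_K=\Big\{c\in\mathbb R^{K+1}:\sum_{j=0}^Kc_j=1,\ \sum_{j=0}^K|c_j|\le3^K\Big\},\qquad (c*y)_i=\sum_{j=0}^Kc_jy_{i+j}.$$
Let $\hat c$ solve the linear program
$$\min_{c\in\mathcal C_K}\ \max_{0\le i\le K}|(c*y)_i-(c*y)_0|,\tag{4}$$
taking the solution of least Euclidean norm. Our estimator is
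$$\hat\Psi_n=(\hat c*y)_0.$$
Let $\hat\sigma_n^2$ be the sample variance of $M_h$. The learners are fitted only $V$ times.

### 4.2. Two-sided confidence interval for the optimal value

Write
$$e_n=\max_v\|\tau_{n,v}-\tau_0\|_q,\qquad R_n=\max_v\|g_{n,v}-g_0\|_2\|\bar Q_{n,v}-\bar Q_0\|_2.$$
We use the following conditions.

- (A1) $|Y|$, $|\bar Q_{n,v}|$ and $1/g_{n,v}$ are bounded by a constant. For some fixed $\bar Q_*$, both $\|\bar Q_{n,v}-\bar Q_*\|_2$ and $\|g_{n,v}-g_0\|_2$ are $o_P(1)$. Also $\sigma_0^2=\operatorname{Var}\tilde D(\pi_0,\bar Q_*,g_0)>0$.
- (A2) $h\to0$, $K=o(\log(1/h))$, and $K\ge K_0$ for all large $n$.
- (A3) $3^KR_n=o_P(n^{-1/2})$.
- (A4) $3^Kh^{1+\gamma}=o(n^{-1/2})$.
- (A5) $4^Ke_n=o_P(h^{1+\beta/q})$ and $12^Ke_n^2h^{\kappa-1}=o_P(n^{-1/2})$.

**Theorem 1.** *Let $P_0\in\mathcal M(\beta,\gamma)$ with $\gamma<\infty$, and let $q\in[2,\infty]$. Under (A1)–(A5),*
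$$\hat\Psi_n-\Psi(P_0)=\frac1n\sum_{i=1}^n\{\tilde D(\pi_0,\bar Q_*,g_0)(O_i)-\Psi(P_0)\}+o_P(n^{-1/2}),\tag{5}$$
*and $\hat\sigma_n\to\sigma_0$ in probability. Hence the coverage of $\hat\Psi_n\pm z_{1-\alpha/2}\hat\sigma_n/\sqrt n$ tends to $1-\alpha$.*

### 4.3. Sufficient rates and efficiency

**Corollary 2.** *Assume (A1) and $R_n=O_P(\varepsilon_nn^{-1/2})$, where $1/\log n\le\varepsilon_n\to0$. For large $n$, take $K=\lfloor\frac14\log_{12}(1/\varepsilon_n)\rfloor$. The conclusions of Theorem 1 hold in each of the following cases.*

*(i) $P_0\in\mathcal M(\beta,\gamma)$ with $\gamma<\infty$, $e_n=O_P(\varepsilon_nn^{-r(\gamma)})$, and $h=\varepsilon_n^{1/(2+\gamma)}n^{-1/(2+2\gamma)}$.*

*(ii) $P_0\in\mathcal M(\beta,\infty)$ for some $\beta>0$, $q=2$, $e_n=O_P(n^{-1/4-\eta})$ with $0<\eta\le1/4$, and $h=n^{-\eta}$.*

For $q=2$, part (i) requires the rate that LvdL require under margin exponent $\gamma$, although the true margin exponent may be arbitrarily small. For general $q$, the earlier exponent $r(\beta)$ exceeds $1/4$ exactly when $\kappa<1$. In that case we multiply the excess by $(1+\beta)/(1+\gamma)$. When $\kappa\ge1$, one applies (i) with $\gamma=\beta$.

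| Margin exponent | Norm | Earlier rate | Rate on $\mathcal M(\beta,\infty)$ |
|---|---|---|---|
| $1$ | $L^2$ | $n^{-3/8}$ | $n^{-1/4-\eta}$ |
| $1$ | $L^3$ | $n^{-1/3}$ | $n^{-1/4-\eta}$ |
| $1/3$ | $L^2$ | $n^{-7/16}$ | $n^{-1/4-\eta}$ |
| $1/3$ | $L^\infty$ | $n^{-3/8}$ | $n^{-1/4-\eta}$ |
| near $0$ | any | near $n^{-1/2}$ | $n^{-1/4-\eta}$ |

Extrapolation adds no asymptotic variance. Suppose that $\bar Q_*=\bar Q_0$. At a non-exceptional law, the influence curve in (5) is the canonical gradient [LvdL, Theorem 1], so $\hat\Psi_n$ is efficient. In general,
$$\sigma_0^2=\operatorname{Var}\{\max_a\bar Q_0(a,W)\}+E[\pi_0^2v_1+(1-\pi_0)^2v_0],\qquad v_a=\frac{\operatorname{Var}(Y|A=a,W)}{g_0(a|W)}.$$
This is smallest when $\omega=v_0/(v_0+v_1)$ on $\{\tau_0=0\}$, which is the optimal weighting of Xu and Guo (2025). In a randomized trial with a binary outcome, that weight is the known function $g_0(1|W)$.

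## 5. Necessary conditions on the learner

The lower bounds already hold in a simple randomized trial. Let $W$ be uniform on $[0,1]$, let $A$ be an independent fair coin, and let $Y\in\{-1,1\}$ have conditional mean $(A-1/2)\tau(W)$, where $|\tau|\le1$. Call this law $P_\tau$, so that $\Psi(P_\tau)=E|\tau|/2$. We take $\omega=1/2$.

A procedure that relies only on a rate guarantee must work for every learner with that rate. This includes learners that return a fixed function $\tau_m$ at sample size $m$. Accordingly, a *black-box estimator* is any sequence
$$T_n=T_n(O_1,\dots,O_n;\tau_1,\dots,\tau_n)$$
that is measurable in the data. A *black-box rule* is a measurable $[0,1]$-valued rule computed from the same inputs. Both may use knowledge of $\beta$, $\gamma$, $q$ and the learner's rate. With $g_m=1/2$ and $\bar Q_m(a,\cdot)=(a-1/2)\tau_m$, our estimator is of this form. The examples constructed below satisfy (A1) and (A3).

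**Theorem 3.** *Let $0<\beta\le\gamma\le\infty$ with $\beta$ finite, let $q\in[2,\infty]$, and let $\delta_n>0$ be nonincreasing. Suppose that one of the following holds:*

*(a) $\kappa\ne1$ and $\delta_n$ is not $O(n^{-\rho})$;*

*(b) $\kappa=1$ and $\delta_n$ is not $O(n^{-1/4}(\log n)^{1/q})$;*

*(c) $\kappa<1$, $\gamma=\infty$, and $\delta_n$ is not $O(n^{-1/4-\eta})$ for any $\eta>0$.*

*Then, for every black-box estimator, there are an exceptional law $P_\tau\in\mathcal M(\beta,\gamma)$, functions with $\|\tau_m-\tau\|_q\le\delta_m$ for all $m$, and integers $n_k\uparrow\infty$ such that*
$$\Pr\nolimits_{P_\tau}\big(\sqrt{n_k}\,|T_{n_k}-\Psi(P_\tau)|\ge k\big)\ge1/4\quad\text{for all }k.\tag{6}$$
*If $\kappa<1$, $\beta<\gamma<\infty$ and $\delta_n$ is merely not $o(n^{-\rho})$, the same holds with the threshold $k$ replaced by any prescribed constant.*

Applied to the midpoint of an interval, (6) rules out length $O_P(n^{-1/2})$ together with asymptotic coverage above $3/4$. The last assertion rules out (5), because $\sigma_0$ is bounded over the laws $P_\tau$.

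Corollary 2 and Theorem 3 thus give an exact answer whenever $\kappa<1$ and $\gamma>\beta$. A black-box estimator satisfying (5) throughout $\mathcal M(\beta,\gamma)$ exists if and only if
$$\delta_n=o(n^{-r(\gamma)})\quad(\gamma<\infty),\qquad \delta_n=O(n^{-1/4-\eta})\text{ for some }\eta>0\quad(\gamma=\infty).$$
The case $\gamma=\beta$ shows that the margin condition alone does not allow a better exponent.

Our gain also cannot be obtained by choosing better rules in the online estimator.

**Theorem 4.** *Let $\delta_n>0$ be nonincreasing and not $O(n^{-r(\beta)})$. For every black-box rule $\pi_n$, there are an exceptional law $P_\tau$ with $F(t)=t^\beta/2$ on $[0,1]$, and functions with $\|\tau_m-\tau\|_q\le\delta_m$ for all $m$, such that $\sqrt n\operatorname{Reg}(\pi_n)$ is not bounded in probability.*

The average in (C5) equals $\Gamma_n\operatorname{Reg}(\pi_n)$, where $\pi_n$ is the weighted average of the rules $d_j$. Suppose that $\Gamma_n$ is bounded away from zero and that $\delta_n=n^{-1/4-\eta}$ with $1/4<1/4+\eta<r(\beta)$. However the rules are built from the learner, (C5) then fails at some law covered by Corollary 2(ii).

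## 6. A confidence interval valid under either set of conditions

Corollary 2 uses rate information to choose $h$. Moreover, (C5) can hold where our conditions do not. We address both points by selecting among candidate intervals according to their coverage at small sample sizes. This combines calibration by subsampling [Politis, Romano and Wolf (1999)] with the device of keeping the first unrefuted hypothesis in a list [Gold (1967); Dembo and Peres (1994)].

Fix $0<\alpha'<\alpha<1$ and put $\varepsilon=(\alpha-\alpha')/3$. Enumerate the positive rationals as $\nu_1,\nu_2,\dots$. For a sample of size $m$, let $I_m^0$ be the online CI. For $k\ge1$, let $I_m^k$ be the CI of Theorem 1 with $h=m^{-\nu_k}$ and $K=\lfloor\log\log m\rfloor$. All of them have nominal level $1-\alpha'$. An interval is set to $\mathbb R$ when $m$ is too small to define it.

Let $N=\lfloor\sqrt n\rfloor$ and $J=\lfloor\log n\rfloor$, and let $\tilde\psi$ be the online estimate from the first $N$ observations.

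1. For $0\le k\le J$ and $1\le m\le J$, cut these observations into $\lfloor N/m\rfloor$ disjoint blocks of size $m$. Let $\hat p_{k,m}$ be the fraction of blocks on which $\operatorname{dist}(\tilde\psi,I_m^k)\le1/m$.
2. Let $\hat m(k)$ be the largest $m\le J$ with $\hat p_{k,m}<1-\alpha+\varepsilon$, or zero if there is none. Let $\hat k$ be the smallest minimizer of $k+\hat m(k)$.
3. Compute $I_{n-N}^{\hat k}$ from the remaining observations and widen it by $2/(n-N)$ on each side. Call the result $I_n^*$.

**Theorem 5.** *Assume the boundedness in (A1). Suppose that the online CI has length $O_P(n^{-1/2})$ and that the online estimator has error $o_P(1/\log n)$. Suppose also that either*

*(a) conditions (C1)–(C5) hold; or*

*(b) condition (A1) holds and, for some unknown $\beta$, $\gamma\le\infty$, $q$ and $\eta>0$, we have $P_0\in\mathcal M(\beta,\gamma)$, $e_n=O_P(n^{-\rho-\eta})$ and $R_n=O_P(n^{-1/2-\eta})$.*

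*Then $I_n^*$ has length $O_P(n^{-1/2})$, and $\liminf_n\Pr(\Psi(P_0)\in I_n^*)\ge1-\alpha$.*

The assumptions on the online estimator are mild. In case (a), the error bound follows from the length bound and Theorem 2 of LvdL. In general, both hold if $\ell_n\le n/2$, the $\tilde\sigma_j$ lie in a compact subset of $(0,\infty)$, the fits are bounded as in (A1), $d_j=I(\tau_j>0)$, and $E\|\tau_j-\tau_0\|_1+E\|g_j-g_0\|_2$ decays polynomially. To see this, note that $\Gamma_n$ times the error is an average of bounded martingale differences, plus the average in (C4), minus that in (C5). The summands of these last two averages are at most constants times $\|g_j-g_0\|_2$ and $\|\tau_j-\tau_0\|_1$.

## 7. Discussion of the conditions of Theorem 1

### 7.1. Discussion of the expansion (1)

Condition (1) concerns only a one-dimensional distribution near zero. In the following examples, $\omega$ is constant.

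Suppose that, apart from an atom at zero, $\tau_0(W)$ has a density that is $C^s$ up to zero from each side. Taylor's theorem gives $P_0\in\mathcal M(1,s+1)$. The blip function itself can be very rough. For instance, let
$$\tau_0(W)=I(W_2\in S)\{W_1+u(W_2)\},$$
where $S$ is any measurable set, $u$ is bounded and measurable, and $W_1$ is independent of $W_2$ with a smooth compactly supported density. This law belongs to $\mathcal M(1,\infty)$.

Small margin exponents arise when the effect fades gradually into a stratum of non-responders. If $\tau_0(W)=u(W)_+^s$ with $s>0$, and $u(W)$ has a smooth density near zero, then $F$ expands in powers of $t^{1/s}$. Hence $P_0\in\mathcal M(1/s,\infty)$, and $s$ need not be known. Similarly, the laws C-NE and C-E of LvdL both have $F(t)=t^{1/3}$ for small $t$ and belong to $\mathcal M(1/3,\infty)$.

### 7.2. Discussion of conditions (A1)–(A5)

Conditions (A1) and (A3) are the usual ones for a cross-fitted one-step estimator, except for the factor $3^K$. That factor may grow arbitrarily slowly, and it is constant if a bound on $K_0$ is known. When $g_0$ is known, (A3) is vacuous and $\bar Q_*$ may be misspecified. Conditions (A2), (A4) and (A5) describe the admissible bandwidths, and Corollary 2 supplies explicit choices.

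## 8. Discussion and future work

The optimal value admits ordinary root-$n$ inference over a range of learning rates at which no black-box rule has negligible regret. The critical exponent is (2).

All of our guarantees are pointwise in $P_0$, as is Theorem 2 of LvdL. We have not studied finite-sample behavior, and the selection step of Section 6 in particular is an asymptotic device. The lower bounds concern black-box procedures, so methods that exploit known structure in $\tau_0$ may need less. At $\kappa=1$, the necessary and sufficient rates differ by a factor $(\log n)^{1/q}$. Estimated tie weights and multiple time points remain to be treated.

## Appendix: Proofs

The letter $C$ denotes constants that do not depend on $n$, $h$ or $K$.

### A.1. Two lemmas on extrapolation

**Lemma 6.** *Let $y_0,\dots,y_{2K}$ be real numbers and let $\hat c$ solve (4). If $c\in\mathcal C_K$ and $\psi\in\mathbb R$ satisfy $\max_{0\le i\le K}|(c*y)_i-\psi|\le\eta$, then $|(\hat c*y)_0-\psi|\le3^{K+1}\eta$.*

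*Proof.* The objective in (4) is at most $2\eta$ at $c$, and hence also at $\hat c$. Consider
$$\sum_ic_i(\hat c*y)_i=\sum_j\hat c_j(c*y)_j.$$
Both coefficient vectors sum to one and have $\ell^1$ norm at most $3^K$. So the left side is within $2\cdot3^K\eta$ of $(\hat c*y)_0$, and the right side is within $3^K\eta$ of $\psi$. $\square$

Let $B(h)=E[(\tau_0)_+-s_h(\tau_0)]$ be the smoothing bias.

**Lemma 7.** *Under (1), there is a fixed $c^*\in\mathcal C_{K_0}$ such that $\sum_jc_j^*B(2^{-j}h)=O(h^{1+\gamma})$ as $h\downarrow0$.*

*Proof.* The function $u-\varphi(u)$ vanishes at $0$ and on $[1,\infty)$. The definition of $s_h$ and integration by parts give
$$B(h)=\int_{(0,h]}\{t-h\varphi(t/h)\}\,dF_\omega(t)=-h\int_0^1F_\omega(hu)\{1-\varphi'(u)\}\,du.$$
Substituting (1), we obtain
$$B(h)=\sum_lh^{1+\beta_l}\tilde p_l(\log h)+O(h^{1+\gamma}),$$
where $\tilde p_l$ is a polynomial of degree at most $\deg p_l$.

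Let $(\mathsf Sf)(h)=f(h/2)$ and $x_l=2^{-1-\beta_l}<1/2$. The operator $\mathsf S-x_l$ maps $h^{1+\beta_l}p(\log h)$ to a function of the same form with a polynomial of lower degree. Therefore
$$\sum_jc_j^*\mathsf S^j=\prod_l\Big(\frac{\mathsf S-x_l}{1-x_l}\Big)^{1+\deg p_l}$$
annihilates the sum over $l$. The coefficients $c_j^*$ add to one. Their $\ell^1$ norm is at most $3^{K_0}$, because $(1+x_l)/(1-x_l)\le3$. $\square$

### A.2. Proof of Theorem 1

From the definition of $s_h$ and (3), we have $|s_h'|\le C$ and $|s_h(t)-ts_h'(t)|\le Ch$. Also $s_h'$ is $C/h$-Lipschitz.

Put $h_j=2^{-j}h$. Fix a fold $v$, condition on its training sample, and write $\hat\tau=\tau_{n,v}$. Since
$$E[Z_a|W]-\bar Q_0(a,W)=\Big(1-\frac{g_0(a|W)}{g_{n,v}(a|W)}\Big)(\bar Q_{n,v}-\bar Q_0)(a,W),$$
the Cauchy–Schwarz inequality gives
$$\|E[Z_a|W]-\bar Q_0(a,W)\|_1\le CR_n.\tag{7}$$

*Step 1: localization.* Define
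$$H_j=M_{h_j}-\tilde D(\pi_0,\bar Q_{n,v},g_{n,v})=s_{h_j}(\hat\tau)-\hat\tau s_{h_j}'(\hat\tau)+\{s_{h_j}'(\hat\tau)-\pi_0\}(Z_1-Z_0)$$
and
$$G=\{0<|\tau_0|\le2h\}\cup\{|\hat\tau-\tau_0|>4^{-K}h/2\}.$$
Outside $G$ there are two possibilities. Either $\tau_0=0$ and $|\hat\tau|\le h_j/2$ for all $j\le2K$, or $\tau_0$ and $\hat\tau$ have the same sign and both exceed $h$ in modulus. In both cases, (3) shows that $s_{h_j}(t)=\pi_0t$ and $s_{h_j}'(t)=\pi_0$ at $t=\tau_0$ and at $t=\hat\tau$. Hence $|H_j|\le C\,I_G$.

For $q<\infty$, Markov's inequality, (1) and (A5) give
$$P_0(G)\le F(2h)+(2\cdot4^Ke_n/h)^q=O_P(h^\beta).\tag{8}$$
For $q=\infty$, the second set in $G$ is null with probability tending to one, so again $P_0(G)=O_P(h^\beta)$.

*Step 2: means.* By (7) and the identity $\pi_0\tau_0=(\tau_0)_+$,
$$P_0H_j+B(h_j)=E[s_{h_j}(\hat\tau)+s_{h_j}'(\hat\tau)(\tau_0-\hat\tau)-s_{h_j}(\tau_0)]+O(R_n).$$
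The Taylor remainder inside the expectation vanishes outside $G$. On $G$, its modulus is at most $C(\hat\tau-\tau_0)^2/h_j$. Hölder's inequality and (8) yield
$$\max_{j\le2K}|P_0H_j+B(h_j)|\le C4^Kh^{-1}e_n^2P_0(G)^{1-2/q}+CR_n=O_P(4^Ke_n^2h^{\kappa-1}+R_n).$$
By (A3) and (A5), this is $o_P(3^{-K}n^{-1/2})$.

*Step 3: fluctuations.* Let $P_{n,v}$ be the empirical law of fold $v$. The conditional second moment of $\max_{j\le 2K}|(P_{n,v}-P_0)H_j|$ is at most $C(2K+1)P_0(G)/n$. Condition (A2) gives $9^K(2K+1)h^\beta\to0$. By (8), the maximum is therefore $o_P(3^{-K}n^{-1/2})$.

*Step 4: extrapolation.* Let $\psi_n$ be the cross-fitted sample mean of $\tilde D(\pi_0,\bar Q_{n,v},g_{n,v})$. Combining the folds gives
$$y_j=\psi_n-B(h_j)+\xi_j,\qquad \max_{j\le2K}|\xi_j|=o_P(3^{-K}n^{-1/2}).$$
For $K\ge K_0$, pad the vector $c^*$ of Lemma 7 with zeros so that it lies in $\mathcal C_K$. Applying that lemma at each bandwidth $h_i\le h$,
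$$\max_{i\le K}|(c^**y)_i-\psi_n|\le Ch^{1+\gamma}+3^{K_0}\max_j|\xi_j|.$$
Lemma 6 and (A4) now give $\hat\Psi_n=\psi_n+o_P(n^{-1/2})$.

*Step 5: the limit.* Let $D_*=\tilde D(\pi_0,\bar Q_*,g_0)$. It is bounded and has mean $\Psi(P_0)$. The difference $\tilde D(\pi_0,\bar Q_{n,v},g_{n,v})-D_*$ has $L^2(P_0)$ norm $o_P(1)$ by (A1), and mean $O(R_n)$ by (7). Chebyshev's inequality, applied conditionally in each fold, proves (5).

By Step 1, $M_h-D_*$ also has $L^2(P_0)$ norm $o_P(1)$ in each fold. Its empirical $L^2$ norm is then $o_P(1)$ by Markov's inequality, so $\hat\sigma_n\to\sigma_0$ in probability. The central limit theorem gives the coverage statement. $\square$

### A.3. Proof of Corollary 2

We have $K\to\infty$, $K=O(\log\log n)$ and $12^K\le\varepsilon_n^{-1/4}$. This gives (A2) and (A3) in both cases.

For (i), put $\nu=1/(2+2\gamma)$. Since $\gamma\ge\beta$ and $\beta-\kappa=2\beta/q$,
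$$2r(\gamma)-\nu(1-\kappa)=\tfrac12,\qquad r(\gamma)=\tfrac\nu2(2+\gamma-\kappa)\ge\nu(1+\beta/q).\tag{9}$$
Also $(1+\beta/q)/(2+\gamma)\le1/2$ and $\kappa\ge0$. It follows that
$$\sqrt n\,3^Kh^{1+\gamma}\le\varepsilon_n^{1/4},\qquad \frac{4^Ke_n}{h^{1+\beta/q}}=O_P(\varepsilon_n^{1/4}),\qquad \sqrt n\,12^Ke_n^2h^{\kappa-1}=O_P(\varepsilon_n^{5/4}).$$
Thus (A4) and (A5) hold.

For (ii), we may assume that $\beta\le1$. Choose a finite $\gamma\ge1$ with $\eta(1+\gamma)>1/2$, which gives (A4). Here $\kappa=0$. Condition (A5) follows from $1/4+\eta>3\eta/2$ and $e_n^2/h=O_P(n^{-1/2-\eta})$. $\square$

### A.4. A pair of densities

The lower bound uses mixtures with matching conditional means, in the spirit of Lepski, Nemirovski and Spokoiny (1999). As in Ritov and Bickel (1990), perturbations at successive scales are then combined into one law.

Let $f(x)=\beta|x|^{\beta-1}/4$, which has mass $1/2$ on $[-1,1]$. Fix a smooth even function $\chi$ that equals one on $[-1/2,1/2]$ and vanishes outside $(-1,1)$.

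**Lemma 8.** *There are constants $\theta,C>0$, depending only on $\beta$ and $q$, with the following property. Let $0<2u\le h\le1$ and $b=u^{1+\beta}$. Then there are a function $\Lambda$ and nonnegative functions $f_0,f_1$ on $[-h,h]\times\mathbb R$, both vanishing where $|y-\Lambda(x)|>1$, such that:*

*(a) $f_0(x,y)=f(x)/2$ where $|y-\Lambda(x)|\le1$.*

*(b) $\int(f_1-f_0)\,dx=\int x(f_1-f_0)\,dx=0$ for every $y$.*

*(c) $\int f_1\,dy=f(x)+\theta bh^{-2}\chi''(x/h)$.*

*(d) The function $x\mapsto\sup\{|x-x'|:|\Lambda(x)-\Lambda(x')|\le2\}$ has norm at most $\Delta$ in $L^q([-h,h],f\,dx)$, where*
$$\Delta^2=\begin{cases}Cbh^{1-\kappa},&\kappa<1,\\ Cb\{\log(h/u)\}^{2/q},&\kappa=1,\\ Cbu^{1-\kappa},&\kappa>1.\end{cases}$$

*Proof.* Let $\lambda$ be smooth, odd and nondecreasing, with $\lambda=0$ on $[0,1]$ and $\lambda(z)=z^{(1+\beta)/2}$ for $z\ge2$. Put $\Lambda(x)=\lambda(x/u)$. Let $\zeta$ be a smooth probability density supported in $[-1,1]$. Define $f_0$ by (a), and set
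$$f_1(x,y)=f_0(x,y)+\theta b\,\partial_x^2\{\chi(x/h)\zeta(y-\Lambda(x))\}.$$

The added term vanishes if $|x|\le u$ or $|y-\Lambda(x)|>1$. For $u\le|x|\le h$, each of $\Lambda'(x)^2$, $|\Lambda''(x)|$ and $h^{-2}$ is at most
$$Cu^{-2}|x/u|^{\beta-1}=C|x|^{\beta-1}/b,$$
and hence so is $|\Lambda'(x)|/h$. The added term is thus at most $C\theta f(x)$ in modulus, and $f_1\ge0$ for small $\theta$. Integration by parts in $x$ gives (b), and integration in $y$ gives (c).

For (d), we claim that $|\lambda(z)-\lambda(z')|\le2$ implies
$$|z-z'|\le C(1+|z|)^{(1-\beta)/2}.$$
If $|\lambda(z)|\le4+\lambda(2)$, both points lie in a fixed bounded interval, and the claim holds. Otherwise $\lambda(z)$ and $\lambda(z')$ have the same sign and are comparable. The mean value theorem for the inverse map $y\mapsto y^{2/(1+\beta)}$ then proves the claim.

For $q=\infty$ we have $\kappa=\beta$, and (d) follows on taking the supremum over $|z|\le h/u$. For finite $q$, the $q$th power of the norm is at most
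$$Cu^{q+\beta}\int_0^{h/u}(1+z)^{q(1-\beta)/2}z^{\beta-1}\,dz.$$
Since $q(1-\beta)/2+\beta=q(1-\kappa)/2$, the integral has order $(h/u)^{q(1-\kappa)/2}$, $\log(h/u)$ or $1$ in the three cases. This gives the stated values of $\Delta$. $\square$

### A.5. Proof of Theorem 3

By splitting binary digits, we regard $W$ as an infinite sequence of independent uniform coordinates. We construct functions $\tau^0,\tau^1,\dots$, each depending on finitely many coordinates.

Let $\tau^0$ have an atom of mass $1/2$ at zero and density $f$ on the rest of $[-1,1]$. Put $n_0=0$ and $h_0=2$. The induction hypothesis is that $\tau^{k-1}$ has mass $1/2$ at zero and density $f$ on $0<|x|\le h_{k-1}/2$.

*Step 1: choice of scale.* Let $\gamma_k=\gamma$ if $\gamma<\infty$, and $\gamma_k=\beta+k$ otherwise. For a sample size $n$, put
$$b=\frac{4k}{\theta\sqrt n},\qquad u=b^{1/(1+\beta)},\qquad h=2b^{1/(1+\gamma_k)}.$$
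Lemma 8 applies for large $n$. With $k$ fixed, its bound $\Delta$ is $O(n^{-r(\gamma_k)})$ if $\kappa<1$, $O(n^{-1/4}(\log n)^{1/q})$ if $\kappa=1$, and $O(n^{-r(\beta)})$ if $\kappa>1$.

Under each of (a)–(c), there are therefore arbitrarily large $n$ with $\Delta\le\delta_n/2$. Choose such an $n=n_k>n_{k-1}$, and denote the corresponding values by $b_k,h_k,\Delta_k$. Take $n_k$ so large that $h_k\le h_{k-1}/2$ and, if $k\ge2$,
$$\Delta_k\le\min\{\Delta_{k-1}/2,\ 1/(24n_{k-1})\}.\tag{10}$$
Define the learner by $\tau_m=\tau^{k-1}$ for $n_{k-1}<m\le n_k$. From now on, $T_{n_k}$ is a fixed function of the data.

*Step 2: two families of laws.* From three unused coordinates, form independent uniform variables $U\in[0,1]$, $U'\in[-1,1]$ and $S\in\{1,\dots,N\}$, where $N=3n_k^2$. Let
$$E_k=\{0<|\tau^{k-1}|\le h_k\},\qquad X=\Lambda(\tau^{k-1})+U'.$$
On $E_k$, the pair $(\tau^{k-1},X)$ has subprobability density $f_0$.

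For $i=0,1$, let $x_i(\cdot|y)$ be the quantile function of the density proportional to $f_i(\cdot,y)$. For $\xi\in[0,1]^N$, define
$$\tau_{i,\xi}=x_i\big((U+\xi_S)\bmod1\,\big|\,X\big)\ \text{ on }E_k,\qquad \tau_{i,\xi}=\tau^{k-1}\ \text{ elsewhere}.$$
For every $\xi$, the first argument of $x_i$ is uniform and independent of $(\tau^{k-1},X)$. By Lemma 8(b), $f_0$ and $f_1$ have the same $y$-marginal. Hence $(\tau_{i,\xi},X)$ has density $f_i$ on $E_k$.

In particular, $\Lambda(\tau_{i,\xi})$ and $\Lambda(\tau^{k-1})$ are both almost surely within one of $X$ on $E_k$. Lemma 8(d) gives $\|\tau_{i,\xi}-\tau^{k-1}\|_q\le\Delta_k$. Moreover, the optimal value $\psi_i$ under $\tau_{i,\xi}$ does not depend on $\xi$. By Lemma 8(c),
$$\psi_1-\psi_0=\frac{\theta b_k}2\int|x|\,h_k^{-2}\chi''(x/h_k)\,dx=\theta b_k=\frac{4k}{\sqrt{n_k}}.$$

*Step 3: the families are hard to distinguish.* Draw $\xi$ uniformly, and then draw $n_k$ observations from $P_{\tau_{i,\xi}}$. Condition on the covariates and treatments, and suppose that the observed values of $S$ are distinct. The binary outcomes are then independent, with means $(A_j-1/2)E_\xi\tau_{i,\xi}(W_j)$. By Lemma 8(b), these means do not depend on $i$.

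A repeated value of $S$ has probability at most $n_k^2/N=1/3$. So the two mixtures are within $1/3$ in total variation. The events $\{|T_{n_k}-\psi_i|<2k/\sqrt{n_k}\}$, $i=0,1$, are disjoint. Hence there are $i=i_k$ and $\xi$ such that $\tau^k=\tau_{i,\xi}$ satisfies
$$\Pr\nolimits_{P_{\tau^k}}\big(|T_{n_k}-\Psi(P_{\tau^k})|\ge2k/\sqrt{n_k}\big)\ge1/3.\tag{11}$$
Since $\chi''=0$ on $[-1/2,1/2]$, the induction hypothesis is preserved.

*Step 4: passage to one law.* By (10), $\tau^k$ converges in $L^q$ to some $\tau$ with $|\tau|\le1$. For $n_{k-1}<m\le n_k$,
$$\|\tau_m-\tau\|_q\le2\Delta_k\le\delta_{n_k}\le\delta_m.$$
Also $\|\tau^k-\tau\|_1\le2\Delta_{k+1}\le1/(12n_k)$. Replacing $\tau^k$ by $\tau$ therefore changes the law of $n_k$ observations by at most $1/12$ in total variation. It changes the optimal value by at most $1/(12n_k)$. Thus (11) implies (6).

The sets $E_k$ decrease, their probabilities tend to zero, and $\tau=\tau^k$ outside $E_{k+1}$. So $\Pr(\tau=0)=1/2$, and Lemma 8(c) gives, for $0<t\le1$,
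$$F(t)=\frac{t^\beta}2+\sum_k2i_k\theta\,\frac{b_k}{h_k}\,\chi'(t/h_k).$$
The $k$th term vanishes unless $h_k/2<t<h_k$, and these intervals are disjoint. Since $b_k=(h_k/2)^{1+\gamma_k}$, that term is at most $Ct^{\gamma_k}$ in modulus, with $C$ independent of $k$. Therefore $P_\tau\in\mathcal M(\beta,\gamma)$.

*Step 5: the last assertion.* Suppose that $\kappa<1$, $\beta<\gamma<\infty$, and $\delta_n\ge cn^{-\rho}$ infinitely often for some $c>0$. Given a threshold $t_0\ge1$, modify Step 1 by taking
$$b=4t_0/(\theta\sqrt n),\qquad h=\varepsilon b^{1/(1+\gamma)}.$$
Then $\Delta^2=C\varepsilon^{1-\kappa}b^{4\rho}$, so $\Delta\le cn^{-\rho}/2$ for a small fixed $\varepsilon$. Because $\gamma>\beta$, we still have $h\ge2u$ for large $n$. Steps 2–4 go through with threshold $t_0$, and the perturbation of $F$ is again $O(t^\gamma)$. $\square$

### A.6. Proof of Theorem 4

We start from the same $\tau^0$ and keep the law of $|\tau^k|$ fixed. At stage $k$, for a large sample size $n$, choose $u$ so that
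$$b:=E[|\tau^{k-1}|\,I(|\tau^{k-1}|\le u)]=\frac{\beta u^{1+\beta}}{2(1+\beta)}=\frac{8k}{\sqrt n}.$$
Put $\Delta=2u^{1+\beta/q}$, which is $O(n^{-r(\beta)})$. Choose $n=n_k>n_{k-1}$ so that $\Delta_k\le\delta_{n_k}/2$ and (10) holds. Define the learner as before.

From an unused coordinate, form $S$ uniform on $\{1,\dots,N\}$. For $\xi\in\{-1,1\}^N$, let $\tau_\xi=\xi_S\tau^{k-1}$ on $\{|\tau^{k-1}|\le u\}$ and $\tau_\xi=\tau^{k-1}$ elsewhere. Then $\|\tau_\xi-\tau^{k-1}\|_q\le\Delta_k$.

The integrand of the regret is nonnegative. For any rule, the contribution of $\{|\tau^{k-1}|\le u,\ S=s\}$ takes two values according to the sign $\xi_s$, and these two values add to $b/N$.

Draw $\xi$ uniformly and condition on the data. The signs of the at least $N-n_k$ unobserved cells remain independent and fair. Their total contribution to the regret has conditional mean at least $(1-n_k/N)b/2$ and conditional variance at most $b^2/N$. For large $N$, Chebyshev's inequality shows that the regret is at least $b/4=2k/\sqrt{n_k}$ with probability at least $1/3$. The same then holds for some fixed $\xi$, and we set $\tau^k=\tau_\xi$.

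The regret of any rule is $1$-Lipschitz in $\tau$ for the $L^1$ norm. The first paragraph of Step 4 above therefore yields a limit $\tau$ with $\|\tau_m-\tau\|_q\le\delta_m$ and
$$\Pr\nolimits_{P_\tau}\big(\sqrt{n_k}\operatorname{Reg}(\pi_{n_k})\ge k\big)\ge1/4\quad\text{for all }k.$$
Finally, $|\tau|=|\tau^0|$, so the law is exceptional and $F(t)=t^\beta/2$. $\square$

### A.7. Proof of Theorem 5

We first show that some fixed candidate $k_0$ has coverage tending to $1-\alpha'$. In case (a), Theorem 2 of LvdL gives $k_0=0$.

In case (b), choose a finite $\gamma'\in[\beta,\gamma]$ with $r(\gamma')<\rho+\eta$. By (9), every rational $\nu$ slightly larger than $1/(2+2\gamma')$ satisfies
$$\nu(1+\gamma')>\tfrac12,\qquad \rho+\eta>\nu(1+\beta/q),\qquad 2(\rho+\eta)-\nu(1-\kappa)>\tfrac12.$$
Since $12^K$ is at most a power of $\log n$, Theorem 1 applies to the candidate with $h=n^{-\nu}$.

Let $p_{k,m}(s)=\Pr\{\operatorname{dist}(\Psi(P_0),I_m^k)\le s\}$. Choose $m_0$ such that $p_{k_0,m}(0)\ge1-\alpha+2\varepsilon$ for all $m>m_0$, and put $s_0=k_0+m_0$.

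Let $G_n$ be the event on which the following two statements hold:

- $|\tilde\psi-\Psi(P_0)|\le1/J$.
- For all $k,m\le J$ and $s\in\{0,2/m\}$, the fraction of blocks with $\operatorname{dist}(\Psi(P_0),I_m^k)\le s$ is within $\varepsilon$ of $p_{k,m}(s)$.

The first holds with probability tending to one by assumption. By Hoeffding's inequality, the second fails with probability at most $4J(J+1)\exp(-2\varepsilon^2\lfloor N/J\rfloor)$. So $\Pr(G_n)\to1$.

On $G_n$, the triangle inequality gives
$$p_{k,m}(0)-\varepsilon\le\hat p_{k,m}\le p_{k,m}(2/m)+\varepsilon.$$
For large $n$, the left inequality implies $\hat m(k_0)\le m_0$, and hence $\hat k+\hat m(\hat k)\le s_0$. The right inequality then implies
$$p_{\hat k,m}(2/m)\ge1-\alpha\quad\text{for }s_0<m\le J.\tag{12}$$

Call an index $k\le s_0$ bad if $p_{k,m}(2/m)<1-\alpha$ for some $m>s_0$. There are finitely many bad indices. For large $n$, each of them has a witness $m\le J$, and (12) shows that $\hat k$ is not bad on $G_n$. On that event, (12) therefore extends to all $m>s_0$, including $m=n-N$.

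Both $G_n$ and $\hat k$ depend only on the first $N$ observations. By independence,
$$\Pr(\Psi(P_0)\in I_n^*)\ge(1-\alpha)\Pr(G_n)\to1-\alpha.$$
The online candidate has length $O_P(n^{-1/2})$ by assumption. The other candidates have length $O(n^{-1/2})$ because $M_h$ is uniformly bounded. This gives the length of $I_n^*$. $\square$

## References

Audibert, J.-Y. and Tsybakov, A. B. (2007). Fast learning rates for plug-in classifiers. *Ann. Statist.* **35** 608–633.

Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

Bibaut, A. F. and van der Laan, M. J. (2017). Data-adaptive smoothing for optimal-rate estimation of possibly non-regular parameters. arXiv:1706.07408.

Chen, X., Chen, Z. and Gao, W. Y. (2025). Inference on welfare and value functionals under optimal treatment assignment. arXiv:2510.25607.

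Dembo, A. and Peres, Y. (1994). A topological criterion for hypothesis testing. *Ann. Statist.* **22** 106–117.

Gold, E. M. (1967). Language identification in the limit. *Inform. Control* **10** 447–474.

Hirano, K. and Porter, J. R. (2012). Impossibility results for nondifferentiable functionals. *Econometrica* **80** 1769–1790.

Juditsky, A. and Nemirovski, A. (2009). Nonparametric denoising of signals with unknown local structure, I: Oracle inequalities. *Appl. Comput. Harmon. Anal.* **27** 157–179.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

Levy, J. and van der Laan, M. J. (2018). Kernel smoothing of the treatment effect CDF. Preprint.

Luedtke, A. R. and van der Laan, M. J. (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. *Ann. Statist.* **44** 713–742.

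Nemirovski, A. (2000). Topics in non-parametric statistics. In *Lectures on Probability Theory and Statistics (Saint-Flour, 1998)*. Lecture Notes in Math. **1738**. Springer.

Park, G. (2024). Debiased machine learning when nuisance parameters appear in indicator functions. arXiv:2403.15934.

Politis, D. N., Romano, J. P. and Wolf, M. (1999). *Subsampling*. Springer.

Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. *Ann. Statist.* **18** 925–938.

Robins, J. M. (2004). Optimal structural nested models for optimal sequential decisions. In *Proceedings of the Second Seattle Symposium in Biostatistics* 189–326. Springer.

Schucany, W. R., Gray, H. L. and Owen, D. B. (1971). On bias reduction in estimation. *J. Amer. Statist. Assoc.* **66** 524–533.

Shanks, D. (1955). Non-linear transformations of divergent and slowly convergent sequences. *J. Math. and Phys.* **34** 1–42.

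Shi, C., Lu, W. and Song, R. (2020). Breaking the curse of nonregularity with subagging: Inference of the mean outcome under optimal treatment regimes. *J. Mach. Learn. Res.* **21**(176) 1–67.

Whitehouse, J., Chen, Q., Austern, M. and Syrgkanis, V. (2025). Inference on optimal policy values and other irregular functionals via softmax smoothing. arXiv:2507.11780.

Xu, S. and Guo, X. (2025). Optimal inference of the mean outcome under optimal treatment regime. arXiv:2509.09773.
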